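# The convergence radius of the Mayer series for pair potentials with an attractive tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known lower bounds on the convergence radius of the Mayer series of an attractive gas are those of Basuev and of Procacci and Yuhjtman. We improve both, at every temperature. For superstable potentials with an attractive, power-decaying tail, we then determine the volume-uniform radius at low temperature. Up to an exponentially small relative error, it is the activity at which the real pressure stops being exponentially small. For the Lennard-Jones gas this radius exceeds the previous bounds by a factor that grows like a power of the inverse temperature. No crystallization hypothesis is used.

## 1. Setting and known results

Let $V:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be even and measurable, and let $V^\pm=\max(\pm V,0)$. For $X=(x_1,\dots,x_n)$ put $U(X)=\sum_{i<j}V(x_i-x_j)$, and define $U^\pm$ from $V^\pm$ in the same way. We assume that $V$ is tempered (integrable outside a ball) and stable. Thus
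$$B=\sup_{n\ge2,\,X}\frac{-U(X)}n,\qquad \bar B=\sup_{n\ge2,\,X}\frac{-U(X)}{n-1}\ge B$$
are finite, and $V^-$ is bounded and integrable. Put
$$q_\pm=1-e^{-\beta V^\pm},\qquad C_\pm=\int q_\pm .$$
Note that $C_-\le\beta\|V^-\|_1$.

For a bounded region $\Lambda$, write
$$Z_n(\Lambda)=\frac1{n!}\int_{\Lambda^n}e^{-\beta U},\qquad \Xi_\Lambda(z)=\sum_{n\ge0}Z_n(\Lambda)z^n,\qquad \frac{\log\Xi_\Lambda(z)}{|\Lambda|}=\sum_{n\ge1}b_n(\Lambda)z^n .$$
The last series is the Mayer series. Its radius of convergence $R_\Lambda$ is the smallest modulus of a zero of $\Xi_\Lambda$. With limits taken along growing cubes, and $z>0$ in the last definition, set
$$R=\inf_\Lambda R_\Lambda,\qquad R^+=\limsup R_\Lambda,\qquad b_n=\lim b_n(\Lambda),\qquad p(z)=\liminf\frac{\log\Xi_\Lambda(z)}{|\Lambda|}.$$

For potentials with attraction, the best lower bounds on $R$ that I know are the following two; see the review in [7].

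**Procacci–Yuhjtman** [5]; see also [6]. For every stable tempered potential,
$$R\ge\frac{e^{-\beta B-1}}{C_++C_-}.\tag{1}$$

**Basuev** [1], as developed by de Lima, Procacci and Yuhjtman [2, Theorem 5]. Let $V$ be a radial potential in Basuev's class, with admissible cutoff radius $r_*$, and put $J=(V-V(r_*))\mathbf 1_{|x|\le r_*}$. Then $0\le J\le V^+$, and
$$R\ge\frac1{eK_{\rm Bas}},\qquad K_{\rm Bas}=\int|V(x)|\int_0^\beta e^{t(\bar B-J(x))}\,dt\,dx.\tag{2}$$
The other bound in [2, Theorem 5] is implied by (1).

Both (1) and (2) are $O(e^{-\beta B})$ as $\beta\to\infty$. In the other direction, Jansen [8] proved $\beta^{-1}\log R^+\to-B$ for finite-range potentials with an attractive tail, under geometric assumptions on the ground states. This determines the radius up to a factor $e^{o(\beta)}$. She also showed that each fixed $b_n$ is positive for large $\beta$.

## 2. Results

### An explicit bound at every temperature

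**Theorem 1.** Suppose that $\nu\ge0$ and that $U(X)\ge-an+\nu$ for all configurations of $n\ge1$ points. Put
$$k=V^-\,\frac{1-e^{-\beta\max(\nu,V^-)}}{\max(\nu,V^-)},\qquad K=e^{-\beta\nu}C_++\int k,$$
with $k=0$ where $V^-=0$. Then
$$|b_n(\Lambda)|\le\frac{n^{n-2}}{n!}\,e^{\beta(an-\nu)}K^{n-1},\qquad\text{and hence}\qquad R\ge\frac{e^{-\beta a-1}}K .$$

The choice $(a,\nu)=(B,0)$ gives (1). For a potential with an attractive tail one may take $a=B$ and $\nu>0$ (Lemma 6), which is strictly better. The choice $a=\nu=\bar B>0$ gives, without Basuev's condition,
$$R\ge\frac1e\Big(C_++\|V^-\|_1\frac{e^{\beta\bar B}-1}{\bar B}\Big)^{-1}.\tag{3}$$
This is strictly better than (2), because $q_+=V^+\int_0^\beta e^{-tV^+}dt$.

For example, take $V=|x|^{-12}-2|x|^{-6}$ in $\mathbb R^3$, with $\beta=1$ and the optimized cutoff $r_*=0.6397$ of [2]. Then $\int_{|x|>r_*}|V|>61.6$, whereas $\|V^-\|_1=16\sqrt2\,\pi/9<7.9$. Also $C_+<3$, and $\bar B\ge8.6$ by [2]. So (3) improves (2) by a factor greater than $7.7$.

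### The sharp radius at low temperature

We use two hypotheses.

**(T) Attractive tail.** For some $r_0>0$, we have $V\le0$ on $\{|x|>r_0\}$, with strict inequality on a subset of positive measure.

**(S) Superstability and decay.** There are $A_1,A_2>0$ with $U(X)\ge A_1\sum_\Delta n_\Delta^2-A_2n$, where $n_\Delta$ counts the points in the unit lattice cube $\Delta$. Moreover, $V^-(x)\le C(1+|x|)^{-d-2\alpha}$ for some $\alpha\in(0,1]$.

Under (T), there are a unit vector $u$ and a number $\gamma>0$ such that $V\le-2\gamma$ on a subset of $\{x\cdot u>r_0\}$ of positive measure. Define
$$G=\int_{x\cdot u>r_0}(e^{-\beta V(x)}-1)\,dx,\qquad \theta=\frac{|\{x:|x|\le r_0\}|}{G}.$$
Then $C_+/G\le\theta$. For large $\beta$ we have $G\ge e^{\gamma\beta}$, so $\theta$ is exponentially small.

Given $X$, open each pair $ij$ independently with probability $q_-(x_i-x_j)$. Define the *droplet weights*
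$$\psi(X)=e^{-\beta U(X)}\,\mathbb P_X(\text{the open graph is connected}),\qquad w_n=\frac1{n!}\int\psi(0,x_2,\dots,x_n)\,dx_2\cdots dx_n .$$

**Theorem 2 (main theorem).** Assume (T).

(a) For every $\beta>0$, the limit $z_c=\lim w_n^{-1/n}$ exists in $(0,\infty)$, and
$$R\ge z_c\,e^{-2\theta^{1/3}}.$$
Moreover,
$$\sum_n n|b_n(\Lambda)|\,(z_ce^{-\delta})^n\le\frac{27}{G\delta^3}\qquad\text{if }\delta\ge3\theta^{1/3},\tag{4}$$
$$|b_n/w_n-1|\le\theta n^3\qquad\text{if }\theta n^3\le1.\tag{5}$$

(b) Assume also (S), and let $\varepsilon=\gamma\alpha/(8d)$. For all large $\beta$,
$$z_c\exp(-e^{-\varepsilon\beta})\le R\le R^+\le z_c\exp(e^{-\varepsilon\beta}).$$
There is also a constant $c>0$ such that, for all large $\beta$,
$$p(z_ce^{\delta})\ge c\,(\delta/\beta)^{1+d/\alpha}\qquad\text{if }e^{-\varepsilon\beta}\le\delta\le1.\tag{6}$$

This identifies $R$ in terms of the real pressure alone. Fix $0<\eta<\gamma$, and let $z_\beta>0$ satisfy $p(z_\beta)=e^{-\eta\beta}$. Apply (4) and (6) with $\delta=e^{-c'\beta}$ for a small $c'>0$. Since $p$ is nondecreasing,
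$$R=z_\beta\,\big(1+O(e^{-c'\beta})\big).$$
Also, by (5), the Mayer coefficients are positive up to an order exponentially large in $\beta$.

### Lennard-Jones type potentials

**Theorem 3.** Let $V$ satisfy (T) and be $C^2$ on $\mathbb R^d\setminus\{0\}$, with $V(0)=+\infty$. Suppose that, for some $\alpha\in(0,1]$ and $c,C>0$:

- $V(x)\ge c|x|^{-d-\alpha}$ near $0$;
- $|V(x)|+\|D^2V(x)\|\le C|x|^{-d-2\alpha}$ for $|x|\ge1$;
- $D^2V(x)$ is not the zero matrix at any point where $V(x)<0$.

Then there are $\kappa,c_0,C_0>0$ such that, for all large $\beta$,
$$c_0\,\beta^{\kappa}e^{-\beta B}\le R\le R^+\le C_0\,\beta^{d/2}e^{-\beta B}.$$

The Lennard-Jones potential in $d=2,3$ satisfies these hypotheses. Its Hessian has eigenvalues $V''(r)$ and $V'(r)/r$. The derivative $V'$ vanishes only at $r=1$, where $V''=72$. So $R$ exceeds both (1) and (2) by a factor of order at least $\beta^\kappa$.

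**Scope.** The lower bounds also hold for the infinite-volume series $\sum b_nz^n$. The upper bounds concern the finite-volume radii, as does the theorem of Jansen quoted above. They do not settle her conjecture on the infinite-volume series. We do not prove a phase transition at $z_c$, and we do not determine the optimal $\kappa$.

**Credit for ideas.** Physical clusters go back to Frenkel, Band and Hill; see [10]. Our random bonds are of Fortuin–Kasteleyn and Coniglio–Klein type. Section 4 combines Basuev's tree identity with the minimum spanning trees of [5, 6]. The gluing in Section 5 is the concatenation argument familiar from lattice animals. Lemma 6 is in [9] for finite-range potentials. Bounding the radius from above by a single coefficient is an idea of Penrose [3], also used in [8].

Below, $c$ and $C$ denote positive constants that depend only on $V$, unless stated otherwise.

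## 3. The gas as a repulsive gas of droplets

For a symmetric, translation-invariant function $F$ of finite configurations, put
$$\langle F\rangle_n=\frac1{n!}\int F(0,x_2,\dots,x_n)\,dx_2\cdots dx_n.$$
We identify a set $I\subset\{1,\dots,n\}$ with the corresponding subconfiguration. For an even function $q\ge0$, write $q(I,I')=\sum_{i\in I,\,j\in I'}q(x_i-x_j)$, and define
$$T_qF(X)=\sum_\pi\ \prod_{I\in\pi}F(I)\sum_{\tau\text{ tree on }\pi}\ \prod_{II'\in\tau}q(I,I').$$
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$.

**Lemma 4.** Let $F\ge0$, $Q=\int q<\infty$ and $D(s)=\sum_nn\langle F\rangle_ns^n$. For $s>0$,
$$\langle T_qF\rangle_n=\sum_{m=1}^n\frac{Q^{m-1}n^{m-2}}{m!}\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}\ \prod_{i}n_i\langle F\rangle_{n_i}\ \le\ \frac{D(s)}n\Big(\frac{e^{QD(s)}}s\Big)^n.\tag{7}$$

*Proof.* Fix a partition with block sizes $n_1,\dots,n_m$ and a tree on its blocks. There are $\prod n_i^{\deg i}$ ways to choose the endpoints of the tree edges. For each choice, integrating out leaf blocks one at a time gives $Q^{m-1}\prod n_i!\langle F\rangle_{n_i}$.

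The weighted Cayley formula gives $\sum_\tau\prod n_i^{\deg i}=n^{m-2}\prod n_i$. There are $n!/\prod n_i!$ ordered partitions with these sizes, and each partition has $m!$ orderings. This proves the equality.

For the inequality, bound the inner sum by $s^{-n}D(s)^m$ and use $\sum_{m\ge1}y^{m-1}/m!\le e^y$. ∎

Let $\phi$ be the Ursell function, characterized by $e^{-\beta U(X)}=\sum_\pi\prod_{I\in\pi}\phi(I)$. Mayer's formula is $b_n(\Lambda)=(|\Lambda|\,n!)^{-1}\int_{\Lambda^n}\phi$. Hence $|b_n(\Lambda)|\le\langle|\phi|\rangle_n$. Section 4 shows that this bound is finite, so dominated convergence gives $b_n=\langle\phi\rangle_n$.

**Lemma 5.** We have $|\phi-\psi|\le T_{q_+}\psi-\psi$. In particular, $|\phi|\le T_{q_+}\psi$.

*Proof.* Put $f=e^{\beta V^-}-1$. The definition of $\psi$ is equivalent to
$$\psi(X)=e^{-\beta U^+(X)}\sum_{\Gamma\text{ connected}}\ \prod_{ij\in\Gamma}f(x_i-x_j).\tag{8}$$
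Expand $e^{\beta U^-}=\prod_{i<j}(1+f(x_i-x_j))$ and group the graphs by their components. This gives
$$e^{-\beta U(X)}=\sum_\pi\prod_{I\in\pi}\psi(I)\prod_{\{I,I'\}\subset\pi}(1-\zeta_{II'}),\qquad \zeta_{II'}=1-e^{-\beta V^+(I,I')}.$$
Expand the last product and group by components again. The characterization of $\phi$ yields
$$\phi(X)=\sum_\pi\prod_{I\in\pi}\psi(I)\sum_{\Gamma\text{ connected on }\pi}\ \prod_{II'\in\Gamma}(-\zeta_{II'}).$$
The one-block partition contributes $\psi(X)$. For weights $\zeta\in[0,1]$, Penrose's inequality [4] bounds the modulus of the last sum by $\sum_{\tau\text{ tree}}\prod_{II'\in\tau}\zeta_{II'}$. Finally, $\zeta_{II'}\le q_+(I,I')$. ∎

## 4. Proof of Theorem 1

We first prove
$$\psi(X)\le e^{\beta(an-\nu)}\sum_{\tau}\prod_{ij\in\tau}k(x_i-x_j),\tag{9}$$
where $\tau$ runs over the trees on $\{1,\dots,n\}$. We may assume $U(X)<\infty$.

Give each pair an independent exponential clock of rate $v_{ij}=V^-(x_i-x_j)$. Call the pair open if its clock rings by time $\beta$. This realizes $\mathbb P_X$.

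The open graph is connected exactly when the minimum spanning tree for the clocks has all its times at most $\beta$. A tree $\tau$ with times $(t_{ij})$ is the minimum spanning tree exactly when every other pair rings later than all edges on the path in $\tau$ between its endpoints.

Let $\pi_t$ be the partition into components of $\{ij\in\tau:t_{ij}\le t\}$. Let $W(\pi)$ be the sum of $v_{ij}$ over pairs in different blocks of $\pi$. A pair is separated in $\pi_t$ exactly when the largest time on its path exceeds $t$. Therefore
$$\psi(X)=\sum_\tau\prod_{ij\in\tau}v_{ij}\int_{[0,\beta]^\tau}\exp\Big(-\int_0^\beta\big[U(X)+W(\pi_t)\big]dt\Big)\prod_{ij\in\tau}dt_{ij}.\tag{10}$$

Fix $t$. Split the tree edges with $t_{ij}>t$ into $E_1$, where $v_{ij}\le\nu$, and $E_2$, where $v_{ij}>\nu$. Let $\pi'$ be the partition into the $|E_1|+1$ components of $\tau\setminus E_1$. It is coarser than $\pi_t$, and each edge of $E_2$ is separated in $\pi_t$ but not in $\pi'$. Hence
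$$W(\pi_t)\ge W(\pi')+\sum_{ij\in E_2}v_{ij}.$$
Also
$$U(X)+W(\pi')\ge\sum_{I\in\pi'}U(I)\ge-an+\nu(|E_1|+1).$$
Together these give
$$U(X)+W(\pi_t)\ge-an+\nu+\sum_{ij\in\tau:\ t_{ij}>t}\max(\nu,v_{ij}).$$
So the integrand in (10) is at most $e^{\beta(an-\nu)}\prod_{ij\in\tau}e^{-t_{ij}\max(\nu,v_{ij})}$. Integrating proves (9).

Now insert (9) in Lemma 5. The resulting sum runs over a partition, a tree in each block, and a tree between the blocks with chosen endpoints. Such data are the same as a tree on $\{1,\dots,n\}$ whose edges are coloured "inside" or "between". A term with $m$ blocks carries the factor $e^{\beta(an-m\nu)}$ and has $m-1$ edges coloured "between". Thus
$$|\phi(X)|\le e^{\beta(an-\nu)}\sum_\tau\prod_{ij\in\tau}\big(k+e^{-\beta\nu}q_+\big)(x_i-x_j).$$
With $x_1=0$, each of the $n^{n-2}$ tree products integrates to $K^{n-1}$. ∎

## 5. Gluing: proof of Theorem 2(a)

**Lemma 6.** Under (T), we have $U(X)\ge-Bn+\nu_0$ for all $n\ge1$, where $\nu_0=\sup_{|y|>r_0}V^-(y)>0$.

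*Proof.* Fix $y$ with $|y|>r_0$, and order the points of $X$ by their coordinate along $y$. Arrange $m$ translates of $X$ so that the first point of each copy is the last point of the previous copy plus $y$. All interactions between copies are nonpositive. Hence $-Bmn\le mU(X)+(m-1)V(y)$. Divide by $m$ and let $m\to\infty$. ∎

**Lemma 7.** Under (T), we have $w_{n+m}\ge Gw_nw_m$.

*Proof.* By symmetry and translation invariance, $w_n$ is the integral of $\psi$ over the increments $y_i=x_{i+1}-x_i$, subject to $y_i\cdot u>0$ for all $i$.

In this formula for $w_{n+m}$, restrict to $y_n\cdot u>r_0$. Let $X'$ consist of the first $n$ points and $X''$ of the remaining points. Then $V^+(X',X'')=0$. In (8), keep only the graphs whose sole edge between $X'$ and $X''$ is $\{n,n+1\}$. This gives $\psi(X)\ge\psi(X')f(y_n)\psi(X'')$. Now integrate. ∎

We have $w_1=1$, and (9) shows that $w_n$ grows at most exponentially. Fekete's lemma, applied to the supermultiplicative sequence $Gw_n$, shows that $z_c$ exists in $(0,\infty)$ and that
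$$w_nz_c^n\le1/G.\qquad\text{In particular, }z_c\le1/G.\tag{11}$$

Let $h\ge\theta^{1/3}$ and $s=z_ce^{-h}$. Then
$$D(s)=\sum_nnw_ns^n\le\frac1{4G\sinh^2(h/2)}\le\frac1{Gh^2},\qquad C_+D(s)\le\frac\theta{h^2}\le h.$$
Lemmas 4 and 5 give
$$n|b_n(\Lambda)|\le\frac1{Gh^2}\Big(\frac{e^{2h}}{z_c}\Big)^n.$$
Taking $h=\theta^{1/3}$ gives the bound on $R$. Taking $h=\delta/3$ and using $\sum_{n\ge1}e^{-hn}\le1/h$ gives (4).

For (5), use Lemma 5 and the equality in (7). Lemma 7 gives $\prod_{i=1}^m w_{n_i}\le G^{1-m}w_n$. There are at most $n^{m-1}$ compositions of $n$ into $m$ parts, and each has $\prod n_i\le n^m$. Hence, if $\theta n^3\le1$,
$$|b_n-w_n|\le w_n\sum_{m\ge2}\frac{(\theta n^3)^{m-1}}{m!}\le\theta n^3w_n.\qquad∎$$

## 6. Cutting: proof of Theorem 2(b)

Assume (T) and (S). Put $g(x)=(1+|x|)^{-d-\alpha}$. Let $\operatorname{diam}X$ be the diameter in the sup norm, and let $Q_M$ be a cube of side $M$.

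**Lemma 8.** There is a constant $A\ge1$ such that the following hold whenever $U(X)\le0$ and $L\ge1$.

1. $\sum_{i,j}g(x_i-x_j)\le An$, diagonal terms included.
2. If $\operatorname{diam}X\le L$, then $n\le AL^d$.
3. There is a grid of cubic cells of side $L$ such that the sum of $V^-(x_i-x_j)$ over pairs in different cells is at most $AL^{-\alpha}n$.

*Proof.* By (S), $\sum n_\Delta^2\le Cn$. Part 1 follows from $2n_\Delta n_{\Delta'}\le n_\Delta^2+n_{\Delta'}^2$ and the summability of $g$ over $\mathbb Z^d$. Part 2 follows from $n^2\le(L+2)^d\sum n_\Delta^2$.

A uniformly shifted grid separates two points with difference $x$ with probability at most $\min(1,d|x|/L)\le(d|x|/L)^\alpha$. Since $|x|^\alpha V^-(x)\le Cg(x)$, part 3 follows from part 1 by averaging and enlarging $A$. ∎

For configurations of positive energy we use the union bound $\mathbb P_X(\text{connected})\le\sum_\tau\prod_{ij\in\tau}q_-(x_i-x_j)$. It gives
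$$n\,\langle\psi\mathbf 1_{U>0}\rangle_n\le\frac{n^{n-1}}{n!}C_-^{n-1}\le e^nC_-^{n-1}.\tag{12}$$

Define
$$\psi_L=\psi\,\mathbf 1_{\operatorname{diam}\le L},\qquad D_L(z)=\sum_nn\langle\psi_L\rangle_nz^n.$$
Since $\psi_L\le e^{-\beta U}$, restricting $x_1$ to the central cube of side $L$ gives
$$L^d\langle\psi_L\rangle_n\le Z_n(Q_{3L}).\tag{13}$$

The next lemma shows that droplets of bounded diameter control $z_c$.

**Lemma 9.** For large $\beta$, and for all $L\ge1$ and $z>0$,
$$\log(z/z_c)\le A\beta L^{-\alpha}+C_-D_L(z).$$

*Proof.* Assume $D_L(z)<\infty$. Let $U(X)\le0$, and choose a grid as in Lemma 8. Call a pair *cut* if its points lie in different cells.

Consider the random partition into components of the open uncut pairs. For a partition $\pi$ each of whose blocks lies in one cell, the probability of obtaining $\pi$ is
$$e^{-\beta W'}\prod_{I\in\pi}\mathbb P_I(\text{connected}).$$
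Here $W'$ is the sum of $V^-$ over the uncut pairs that join different blocks.

The cut pairs are independent of this partition. So the conditional probability that the whole graph is connected is at most $\sum_{\tau\text{ on }\pi}\prod_{II'\in\tau}q_-(I,I')$. Moreover,
$$U(X)+W'\ge\sum_{I\in\pi}U(I)-AL^{-\alpha}n.$$
Summing over $\pi$ gives
$$\psi(X)\le e^{A\beta L^{-\alpha}n}\,T_{q_-}\psi_L(X).$$
The right side does not depend on the grid. Integrate this bound using Lemma 4, add the contribution (12), and take $n$-th roots. We obtain
$$z_c^{-1}\le\max\Big\{eC_-,\ z^{-1}\exp\big(A\beta L^{-\alpha}+C_-D_L(z)\big)\Big\}.$$
For large $\beta$ we have $z_c^{-1}\ge G>eC_-$, so $z_c^{-1}$ is bounded by the second term. ∎

*Proof of Theorem 2(b).* The lower bound on $R$ follows from part (a), because $\varepsilon<\gamma/3$. For the rest, let $\frac12e^{-\varepsilon\beta}\le\delta\le1$, and set
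$$z=z_ce^\delta,\qquad L=(2A\beta/\delta)^{1/\alpha},\qquad N=AL^d.$$
Up to powers of $\beta$, both $1/\delta$ and $N$ are at most $e^{\gamma\beta/8}$. The inequalities below hold for large $\beta$, uniformly in $\delta$.

Lemma 9 gives $D_L(z)\ge\delta/(2C_-)$. By Lemma 8, the terms with $n>N$ involve only configurations with $U>0$. By (12) and $z\le e/G$, their sum is at most
$$\sum_{n\ge1}ez\,(eC_-z)^{n-1}\le\frac{2e^2}G\le\frac\delta{4C_-}.$$
Consequently,
$$\sum_{n\le N}\langle\psi_L\rangle_nz^n\ge\frac\delta{4C_-N}.\tag{14}$$

*The pressure.* By (13) and (14), $\Xi_{Q_{3L}}(z)\ge1+c\delta/\beta$. Pack a large cube with translates of $Q_{3L}$ separated by corridors of width $2r_0$. Interactions between different translates are nonpositive. Hence
$$p(z)\ge(3L+2r_0)^{-d}\log(1+c\delta/\beta),$$
which gives (6).

*A large Mayer coefficient.* By (14), some $m\le N$ satisfies
$$w_mz^m\ge\frac{\delta}{4C_-N^2}\ge\frac1G.$$
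By Lemma 7, every multiple $n$ of $m$ then satisfies $w_nz^n\ge1/G$.

Put $N_1=(2\theta)^{-1/3}$. Then $N_1\ge ce^{\gamma\beta/3}\ge N$, so there is a multiple $n$ of $m$ in $[N_1/2,N_1]$. For this $n$, (5) gives
$$b_nz^n\ge\frac1{2G}.\tag{15}$$

*The radius.* Let $0<r<R^+$. Along a sequence of growing cubes, the function $|\Lambda|^{-1}\log\Xi_\Lambda$ is analytic on the closed disc of radius $r$. It vanishes at $0$, and by stability its real part is at most $re^{\beta B}$. Carathéodory's coefficient inequality gives $|b_n(\Lambda)|r^n\le2re^{\beta B}$.

Pass to the limit, and use (15) and $Gz\le e$:
$$(r/z)^{n-1}\le4Gz\,e^{\beta B}\le e^{\beta B+3}.$$
Since $n\ge ce^{\gamma\beta/3}$, we have $(\beta B+3)/(n-1)\le\delta$. Thus $R^+\le z_ce^{2\delta}$. Taking $\delta=\frac12e^{-\varepsilon\beta}$ completes the proof. ∎

## 7. Proof of Theorem 3

### Separation and superstability

We recall a standard argument. From any configuration, repeatedly delete a particle whose total interaction with the others is positive. This does not increase the energy, and it leaves a nonempty configuration.

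Suppose that the minimal distance $r$ in the remaining configuration is small, and let $x_i$ belong to a closest pair. Then
$$cr^{-d-\alpha}\le\sum_{j\ne i}V^-(x_i-x_j)\le Cr^{-d},$$
where the second inequality is a packing bound. So $r\ge r_1$ for a constant $r_1>0$.

An $r_1$-separated configuration has energy at least $-Cn$. Hence $V$ is stable, and the supremum defining $B$ may be restricted to $r_1$-separated configurations. The same argument shows that $V-\mathbf 1_{|x|\le\sqrt d}$ is stable, which implies (S).

By Theorem 2, it now suffices to prove the two bounds for $z_c$.

### The upper bound

Choose an $r_1$-separated configuration $X$ with $U(X)\le-(B-1/\beta)n\le0$. Cut it by Lemma 8, with $L=\beta^{1/\alpha}$. Some cell contains a subconfiguration $Y$ of $m\ge1$ points with
$$U(Y)\le-Bm+(1+A)m/\beta.$$
Move the points of $Y$ independently and uniformly in cubes of side $\beta^{-1/2}$ centred at them. For large $\beta$ these cubes are disjoint and lie in a cube $Q_{3L}$.

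The first-order Taylor terms of the energy have mean zero. The second-order terms sum to at most $Cm/\beta$, by separation and the decay of $D^2V$. Jensen's inequality gives
$$Z_m(Q_{3L})\ge(c\beta^{-d/2}e^{\beta B})^m.$$
On the other hand, (4) gives $\Xi_{Q_{3L}}(z_c/e)\le\exp(27(3L)^d/G)\le2$. So $(z_c/e)^mZ_m(Q_{3L})\le1$, and therefore $z_c\le C\beta^{d/2}e^{-\beta B}$.

### Near-minimizers have small volume

Put $H=U+Bn\ge0$.

**Lemma 10.** There is $\kappa_0>0$ with the following property. For every $\eta>0$ there are $\epsilon_0>0$ and $C_\eta$ such that, for $0<\epsilon\le\epsilon_0$, $M\ge1$ and $n\ge1$, the set
$$S=\{X\in Q_M^n:H(X)\le\epsilon n\}$$
satisfies $|S|/n!\le(C_\eta\,\epsilon^{\kappa_0}M^\eta)^n$.

*Proof.* Take $\epsilon_0\le B$, so that Lemma 8 applies on $S$. We will show that near each point of $S$ the energy is uniformly convex in a positive fraction of all directions.

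**Step 1: few components.** For $t>0$, the set $\mathcal K_t=\{V\le-t\}$ is compact and does not contain $0$. Given $Y\in S$, form the *$t$-graph* by joining $i$ and $j$ when $y_i-y_j\in\mathcal K_t$. Let $k_t$ be its number of components.

Since $V^-/g\to0$ at infinity, $\omega(t)=\sup\big(\min(V^-,t)/g\big)$ tends to $0$ with $t$. Apply Lemma 6 within each component, and Lemma 8 to the pairs between components. This gives
$$\epsilon n\ge H(Y)\ge\nu_0k_t-A\omega(t)n.\tag{16}$$
So $k_t/n$ is as small as we wish, uniformly on $S$, when $t$ and $\epsilon_0$ are small.

**Step 2: many distant bonds.** Fix $t$ so that $k_t\le n/4$ on $S$ for all small $\epsilon$. Choose $\ell,\lambda>0$ such that $|x|\le\ell$ and $\|D^2V(x)\|\ge4\lambda$ on $\mathcal K_t$, in the operator norm.

Fix $Y\in S$, and put $\mu_i=\sum_jg(y_i-y_j)$. At most $n/4$ vertices of the $t$-graph are isolated, and at most $n/4$ have $\mu_i>4A$. So at least $n/2$ indices $i$ have $\mu_i\le4A$ and a neighbour $i'$ in the $t$-graph. For these indices, $\mu_{i'}\le4A(1+\ell)^{d+\alpha}$.

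Let $\ell_1\ge4\ell+2$ be a constant. It will be fixed in Step 3 in terms of $V$, $\ell$ and $\lambda$ only. Each of the above points $y_i$ has at most $4A(1+\ell_1)^{d+\alpha}$ points within distance $\ell_1$, itself included. A greedy choice therefore gives at least $c_1n$ of them at mutual distances greater than $\ell_1$, where
$$c_1=\big(8A(1+\ell_1)^{d+\alpha}\big)^{-1}.$$
The corresponding pairs $\{i,i'\}$ are disjoint.

We have $U^+(Y)\le U^-(Y)\le Cn$, and $V\to\infty$ at $0$. So there is a constant $r\in(0,1]$ such that at most $c_1n/2$ particles have another particle within distance $r$. Discard the pairs that contain such a particle.

For each remaining pair, consider the Hessian of $U$ at $Y$ in the variables $(x_i,x_{i'})$. Its off-diagonal block is $-D^2V(y_i-y_{i'})$. It therefore has a unit eigenvector whose eigenvalue has modulus at least $4\lambda$. Keep the pairs for which this eigenvalue has the majority sign $\sigma\in\{\pm1\}$.

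We obtain orthonormal vectors $e_1,\dots,e_m\in\mathbb R^{dn}$, supported on disjoint pairs, with $m\ge c_1n/4$. Let $F$ be their span.

**Step 3: definiteness in a neighbourhood.** For a constant $\rho\le r/4$, let
$$\mathcal N(Y)=\{X:|x_j-y_j|\le\rho\text{ for all }j\}.$$
The terms of $U$ that involve a kept particle are $C^2$ on this convex set. All other terms are constant in the directions of $F$, and we omit them when differentiating. Consider the matrix $(\partial_{e_a}\partial_{e_b}U(X))_{a,b\le m}$ for $X\in\mathcal N(Y)$.

Members of two distinct kept pairs $\{i,i'\}$ and $\{j,j'\}$ are at distance at least $|y_i-y_j|/2\ge1$. The corresponding entry therefore has modulus at most $C|y_i-y_j|^{-d-2\alpha}$. By $\ell_1$-separation, the moduli of the off-diagonal entries in any row sum to at most $C\ell_1^{-d-2\alpha}$. Fix $\ell_1$ so that this is at most $\lambda$.

The diagonal entry for $\{i,i'\}$ differs from its value at $Y$ by at most
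$$2(\mu_i+\mu_{i'})\sup_{|\xi|\ge r,\ |\xi'-\xi|\le2\rho}\frac{\|D^2V(\xi')-D^2V(\xi)\|}{g(\xi)}.$$
The supremum tends to $0$ with $\rho$, because $D^2V$ is continuous away from $0$ and is $o(g)$ at infinity. Fix $\rho$ so that this difference is at most $\lambda$. Diagonal dominance now gives
$$\sigma\,\partial_v^2U(X)\ge\lambda|v|^2\qquad(v\in F,\ X\in\mathcal N(Y)).\tag{17}$$
The constants were chosen in the order $t,\ell,\lambda,\ell_1,c_1,r,\rho$. They depend only on $V$.

**Step 4: local volume.** Suppose that $\sigma=-1$, and take $v=\rho\sum_ae_a$. Then $Y\pm v\in\mathcal N(Y)$, and (17) gives
$$0\le H(Y+v)+H(Y-v)\le2\epsilon n-\lambda\rho^2m.$$
This is impossible when $\epsilon_0$ is small. So $\sigma=1$.

If $X,X'\in S\cap\mathcal N(Y)$ and $X-X'\in F$, then (17) gives
$$0\le H\Big(\frac{X+X'}2\Big)\le\epsilon n-\frac\lambda8|X-X'|^2.$$
So each section of $S\cap\mathcal N(Y)$ parallel to $F$ lies in a ball of radius $\sqrt{8\epsilon n/\lambda}$. The projection of $\mathcal N(Y)$ onto $F^\perp$ lies in a ball of radius $\sqrt n$.

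A ball of radius $s\sqrt n$ in $\mathbb R^j$ has volume at most $s^je^{\pi n}$, by comparison with $\int e^{-\pi|x|^2}dx=1$. Take $\epsilon_0\le\lambda/8$ and put $\kappa_0=c_1/8$. Fubini's theorem gives
$$|S\cap\mathcal N(Y)|\le e^{2\pi n}(8\epsilon/\lambda)^{m/2}\le(C\epsilon^{\kappa_0})^n.\tag{18}$$

**Step 5: covering.** Tile $\mathbb R^d$ by cubes of Euclidean diameter $\rho$. A product of $n$ tiles that contains a point $Y\in S$ lies in $\mathcal N(Y)$. It remains to count such products.

By (16), we can choose $t'>0$ and decrease $\epsilon_0$ so that $k_{t'}\le\eta n/d$ on $S$. For each product, pick a point $Y\in S$ in it and a rooted spanning forest of its $t'$-graph, with one root per component.

There are $(n+1)^{n-1}\le e^nn!$ rooted forests on $n$ labelled vertices. Each root has at most $(CM)^d$ possible tiles. Since $\mathcal K_{t'}$ is bounded, every other vertex has at most $C_\eta$ possible tiles once the tile of its parent is known. After enlarging $C_\eta$, at most $n!\,(C_\eta M^\eta)^n$ products meet $S$. Multiplying by (18) proves the lemma. ∎

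### The lower bound

Put
$$L=\beta^{1/\alpha},\qquad M=3L,\qquad \epsilon=\beta^{-1/2},\qquad \kappa=\kappa_0/4,\qquad \eta=\alpha\kappa.$$
Split the integral defining $Z_n(Q_M)$ into $S$ and its complement. For large $\beta$ and all $n\ge1$, Lemma 10 gives
$$Z_n(Q_M)\le e^{\beta Bn}\Big[(C_\eta\epsilon^{\kappa_0}M^\eta)^n+(M^de^{-\sqrt\beta})^n\Big]\le(C_1\beta^{-\kappa}e^{\beta B})^n,$$
with $C_1$ independent of $\beta$ and $n$.

Take $z=\beta^\kappa e^{-\beta B}/(2C_1)$. By (13),
$$D_L(z)\le L^{-d}\sum_nn2^{-n}\le2/\beta.$$
Lemma 9 now gives $\log(z/z_c)\le A+2\|V^-\|_1$. Hence $z_c\ge c\beta^\kappa e^{-\beta B}$, which completes the proof of Theorem 3. ∎
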